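\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gen}{Gen}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\x}{\mathsf x}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\wotimes}{\mathbin{\widehat\otimes}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}:}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
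\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Quotients of Separated Adic Spaces by Finite Groups and Flat Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite subsets of an analytic adic space lie in an open affinoid. It follows that a separated adic space, locally topologically of finite type over a locally strongly noetherian analytic base, has a quotient by every finite group acting over the base. This confirms an expectation of Zavyalov. We then prove a Keel--Mori theorem over such a base: every flat groupoid with finite diagonal has a quotient, which is a separated adic space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper is about the existence of quotients of analytic adic spaces. Let $S$ be a locally strongly noetherian analytic adic space, and let a finite group $G$ act over $S$ on a locally topologically finite type adic $S$-space $X$. Zavyalov \cite[Theorem 1.3.3]{Zav} proved that $X/G$ is a space of the same kind, provided that every orbit lies in an open affinoid. He verified this proviso for separated rigid spaces over a field, and recorded the expectation that it holds whenever $X$ is separated over $S$ \cite[Remarks 1.3.5 and 4.3.5]{Zav}.

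We prove this, find the exact condition for the proviso to hold, and then replace $G$ by a flat groupoid. Finite sets of points, finite groupoids and flat groupoids are treated in Sections~\ref{sec:points}, \ref{sec:finite} and \ref{sec:flat} respectively.

\subsubsection{Finite Sets of Points}
The difficulty comes from points of higher rank with a common generalization, since their neighborhoods always meet. Over a field it is resolved by Temkin's theory of reduction of germs \cite{Tem}, which uses finite generation throughout. We avoid that theory. We shrink two affinoids until they meet along loci $|a|=1$ and $|1-a|=1$, for a function $a$ that is defined on the union modulo topologically nilpotent elements. The union then has a formal model with affine special fiber, so it is affinoid. No finiteness assumption is needed.

\subsubsection{Flat Groupoids}
As in algebraic geometry, we cut a flat groupoid down to a finite one after an \'etale localization. There are two new problems. The slice has to be defined by functions on the given space, although we can only see it on a geometric fiber. We solve this by slicing with polynomials with {\it integer} coefficients. Also, at a point of higher rank an \'etale map need not be locally finite. We solve this by constructing a finite \'etale cover of the groupoid from the roots of a polynomial whose reduction is invariant. Passing back down from this cover is a quotient of a separated space by a finite group, which exists by the first part of the paper.

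\subsubsection{Generality}
We only consider analytic adic spaces. Separatedness does not suffice for schemes or formal schemes, by Hironaka's example (see \cite[\S 2.1]{Zav}). Section~\ref{sec:example} shows that the finite type assumption cannot be dropped, even for strongly noetherian $X$.

\subsection{Comparison with earlier work}
Over a non-archimedean field, Conrad and Temkin \cite[Theorem 1.2.2]{CT} constructed quotients of Berkovich spaces by \'etale equivalence relations with closed diagonal, by reducing to free actions of finite groups. The corresponding statement for rigid spaces is recorded in \cite[Remark 5.1.9]{EGH}. The case of Theorem~\ref{intro:points} for separated rigid spaces is \cite[Lemma 4.3.6]{Zav}, with an argument suggested by Temkin. We are not aware of earlier results of these types over a general base, or for groupoids that are neither finite nor \'etale.

Without noetherian assumptions, suppose that $X$ is covered by $G$-stable affinoids. Then $X/G$ is adic if $\#G$ is invertible on $X$ \cite[Theorem 1.1]{Han}, and it is perfectoid if the affinoids are perfectoid \cite[Theorem 2.1.2]{CGJ} (see also \cite[Theorem 1.4]{Han}). Hansen and Johansson \cite[Theorem 5.8]{HJ} obtain a perfectoid quotient under a separatedness condition, together with the assumption that closures of rank-$1$ points lie in affinoids. Corollary~\ref{intro:big} has no such assumption. Fu and Sun \cite{FS} show that the quotient of a sousperfectoid affinoid need not be adic.

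We borrow several ideas. Adjusting two charts so that they meet along the locus where one function is a unit comes from \cite[\S 3]{Tem}. The plan of slicing and localizing a groupoid is that of Keel and Mori \cite{KM}, and the final reduction to a finite group follows \cite{CT}. Our treatment of finite groupoids combines \cite[Exp.~V]{SGA3} with Zavyalov's analytic Artin--Tate lemma.

\subsection{Our results}
We write $x^\circ$ for the rank-$1$ generalization of a point $x$, and $\cH(x)^+\subset \cH(x)=\cH(x^\circ)$ for the valuation ring of $x$ in its completed residue field. We write $\Gen(F)$ for the set of generalizations of points of $F$.

\begin{defn}
A finite subset $F$ of an analytic adic space is {\it valuatively separated} if any two points $y,y'\in\Gen(F)$ with $y^\circ=y'^\circ$ and $\cH(y)^+=\cH(y')^+$ are equal.
\end{defn}

\begin{thm}\label{intro:points}(Theorem~\ref{thm:points})
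A finite subset of an analytic adic space lies in an open affinoid if and only if it is valuatively separated and has a quasi-separated open neighborhood.
\end{thm}

For an action of a finite group $G$ on $X$, the relevant condition is the following.
\begin{itemize}
\item[$(*)$] For every $x\in X$, each $g\in G$ that fixes $x^\circ$ and preserves $\cH(x)^+$ also fixes $x$.
\end{itemize}
From now on, $S$ is a locally strongly noetherian analytic adic space, and an {\it $S$-space} is an adic space locally topologically of finite type over $S$.

\begin{thm}\label{intro:group}(Corollary~\ref{cor:stable} and Theorem~\ref{thm:finite})
Let $X$ be an $S$-space, quasi-separated over $S$, with an $S$-action of a finite group $G$. The following are equivalent:
\begin{enumerate}
\item $X/G$ is an $S$-space and $X\to X/G$ is finite;
\item every orbit lies in an open affinoid;
\item condition $(*)$ holds.
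\end{enumerate}
These conditions hold whenever $X$ is separated over $S$.
\end{thm}

The main result is the following analogue of the Keel--Mori theorem.

\begin{thm}\label{intro:KM}(Theorem~\ref{thm:KM})
Let $s,t\colon R\rightrightarrows U$ be a groupoid in $S$-spaces such that $s$ is flat and $j=(t,s)\colon R\to U\times_S U$ is finite. Then the geometric quotient $U/R$ is a separated $S$-space, and:
\begin{enumerate}
\item $\pi\colon U\to U/R$ is universal among invariant morphisms to topologically locally $v$-ringed spaces;
\item $\pi$ is open and surjective, and $R\to U\times_{U/R}U$ is finite and surjective;
\item the geometric points of $U/R$ are the orbits of geometric points of $U$;
\item the formation of $U/R$ commutes with flat base change;
\item if $j$ is a closed immersion, then $R\simeq U\times_{U/R}U$ and $\pi$ is flat. If moreover $s$ is \'etale, then so is $\pi$.
\end{enumerate}
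\end{thm}

This covers finite flat groups acting on separated spaces, flat equivalence relations with closed diagonal, and smooth presentations of Artin stacks with finite diagonal. The hypothesis on $j$ is locally necessary (Remark~\ref{rmk:converse}).

Theorem~\ref{intro:points} also applies to spaces with no finiteness properties.

\begin{cor}\label{intro:big}(Corollary~\ref{cor:stable})
Let $X$ be a quasi-separated analytic adic space with an action of a finite group $G$ satisfying $(*)$. If $\#G$ is invertible on $X$, then $X/G$ is an adic space. If $X$ is perfectoid, then $X/G$ is perfectoid.
\end{cor}

\begin{thm}\label{intro:example}(Theorem~\ref{thm:example})
For every odd prime $p$ there is a strongly noetherian affinoid $X$, with an action of $\Z/p\Z$, whose quotient is not an adic space.
\end{thm}

\subsection{Notation}
All adic spaces are analytic. An {\it affinoid} is $\Spa(A,A^+)$ for a complete sheafy Tate--Huber pair. The generalizations of a point $x$ form a chain, and $y\mapsto \cH(y)^+$ identifies it with the set of rings between $\cH(x)^+$ and $\cH(x)^\circ$ \cite[\S 1.1]{H2}. We write $|h(x)|$ for the valuation of $x$ and $\|h(x)\|\in\mathbf R$ for that of $x^\circ$. When a pseudo-uniformizer $\varpi$ is fixed, we normalize $\|\varpi\|=1/2$, and then $\|h(x)\|$ is continuous in $x$. A function on an affinoid is topologically nilpotent if and only if $\|h\|<1$ everywhere. We put $\wt D=D^\circ/D^{\circ\circ}$.

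A {\it geometric point} is a morphism from $\bc=\Spa(C,C^+)$, where $C$ is a complete algebraically closed non-archimedean field and $C^+$ is an open bounded valuation subring. It is {\it at} the image of the closed point.

The words ``by compactness'' refer to the following property of a spectral space: if a filtered intersection of quasi-compact opens lies in an open set, then one of them does. Numbering in \cite{Zav} follows the arXiv version. The facts we need on finite and flat morphisms are collected in Appendix~\ref{app}.

\section{Affinoid Neighborhoods of Finite Sets}\label{sec:points}

\subsection{Affinoid Case}
We use a standard fact \cite[Ch.~VI, \S 7, no.~1]{Bou}. Let $\Lambda$ be the intersection of finitely many valuation rings $V_i$ of a field. Then $V_i$ is the localization of $\Lambda$ at $\m_{V_i}\cap\Lambda$, and every maximal ideal of $\Lambda$ is one of these primes. In particular, a valuation ring containing $\Lambda$ is a localization of $\Lambda$ and contains some $V_i$.

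In this subsection $U=\Spa(A,A^+)$ is an affinoid with a pseudo-uniformizer $\varpi$. The first lemma sharpens \cite[Lemma 4.3.1]{Zav}.

\begin{lemma}\label{lem:rational}
The rational subsets containing a finite set $F\subset U$ form a basis of neighborhoods of $F$.
\end{lemma}
\begin{proof}
By compactness it suffices, for $y\notin\Gen(F)$, to find a rational subset containing $F$ but not $y$. Let $\xi_1=y^\circ,\xi_2,\dots,\xi_m$ be the distinct rank-$1$ generalizations of the points of $F\cup\{y\}$. Let $M\subset A$ be the set of functions that vanish at no $\xi_i$.

We claim that $M^{-1}A$ has dense image in $\prod_i\cH(\xi_i)$. For $i\ne j$ some $a\in A$ has $\|a(\xi_i)\|\neq\|a(\xi_j)\|$. For a suitable $h=a^n\varpi^k$, the number $1$ lies strictly between $\|h(\xi_i)\|$ and $\|h(\xi_j)\|$, and $\|h(\xi_l)\|\ne1$ for all $l$. The elements $(1+h^r)^{-1}$ converge to an idempotent separating $i$ from $j$. So the closure of the image is a product of closed subrings of the $\cH(\xi_i)$. If $b(\xi_i)\neq0$, then the $i$-th factor contains $1/b=\lim_r(b+\varpi^r)^{-1}$. This proves the claim.

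There is $h_1\in\cH(\xi_1)\setminus\cH(y)^+$ which lies in $\cH(x)^+$ for all $x\in F$ with $x^\circ=\xi_1$. If there is no such $x$, take $\varpi^{-1}$. Otherwise use the fact recalled above, since $\cH(y)^+$ contains none of these $\cH(x)^+$. Choose $a/b\in M^{-1}A$ that differs from $(h_1,0,\dots,0)$ by a topologically nilpotent element. For $n\gg0$, the rational subset $\{|a|\le|b|,\ |\varpi^n|\le|b|\}$ contains $F$ and not $y$.
\end{proof}

For $b\in A^+$ we denote by $U[b]$ the rational subset $\{|b|=1\}$. If $A_0\subset A^+$ is a ring of definition containing $b$ and $\varpi$, then the $\varpi$-adic completion $A_0\langle 1/b\rangle$ of $A_0[1/b]$ is a ring of definition of $\cO(U[b])$. The subring $A^+[1/b]\subset A[1/b]$ is open and integrally closed, so $\cO^+(U[b])$ is the closure of its image. This has two consequences:
\begin{itemize}
\item[(R1)] $\cO^+(U[b])$ is the filtered union of the rings $A_0\langle1/b\rangle$;
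\item[(R2)] if $h\in A$ and $|h|\le1$ on $U[b]$, then $b^mh\in A^+$ for $m\gg0$.
\end{itemize}

\begin{lemma}\label{lem:extend}
Let $b\in A^+$, and let $F\subset U$ be a finite set of specializations of a rank-$1$ point $\xi\in U[b]$. Let $\Omega$ be a rational subset of $U$ with $\Gen(F)\cap U[b]\subset\Omega\subset U[b]$. Then there is a rational subset $U'\supset F$ with $U'[b]=\Omega$.
\end{lemma}
\begin{proof}
Write $\Omega=\{|g_i|\le|g_0|\}$ with $g_0,\dots,g_r$ generating the unit ideal, and choose $n$ with $|\varpi^n|\le|g_0|$ on $\Omega$. Put
\[
U'=\{|b^mg_i|\le|g_0|,\ |\varpi^{n+1}|\le|g_0|\}.
\]
Then $U'[b]=\Omega$ for every $m$. Let $x\in F$. The ring $\cH(x)^+[1/b]$ corresponds to a generalization of $x$ lying in $U[b]$, hence in $\Omega$. So $b^mg_i/g_0\in\cH(x)^+$ for $m\gg0$. Also $\|\varpi^{n+1}/g_0\|<1$ at $\xi$. Thus $F\subset U'$ for $m\gg0$.
\end{proof}

\subsection{Gluing Two Affinoids}

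\begin{prop}\label{prop:glue}
Let $X=U_1\cup U_2$ be an adic space with $U_i=\Spa(A_i,A_i^+)$ open. Let $\varpi_i\in A_i$ be pseudo-uniformizers and let $a_i\in A_i^+$. Put $b_1=1-a_1$ and $b_2=a_2$. Suppose that
\begin{enumerate}
\item $U_1=U_1[a_1]$ and $U_2=U_2[1-a_2]$;
\item $U_{12}\coloneqq U_1\cap U_2$ is equal to both $U_1[b_1]$ and $U_2[b_2]$;
\item $a_1-a_2$ and $\varpi_1/\varpi_2-1$ are topologically nilpotent on $U_{12}$.
\end{enumerate}
Then $X$ is affinoid. It is affinoid perfectoid if both $A_i$ are perfectoid and $\varpi_i^p$ divides $p$ in $A_i^+$.
\end{prop}
\begin{proof}
\step{Step 1. Compatible rings of definition}
Put $A_{12}=\cO(U_{12})$. By (R1) we can choose rings of definition $B_i'\subset A_i^+$ containing $a_i$ and $\varpi_i$, with $a_1^{-1}\in B_1'$ and $(1-a_2)^{-1}\in B_2'$, such that
\[
B_{12}\coloneqq B_1'\langle1/b_1\rangle\cap B_2'\langle1/b_2\rangle
\]
contains $a_i^{\pm1}$, $(1-a_i)^{\pm1}$, $\varpi_i$ and $(\varpi_1/\varpi_2)^{\pm1}$. Let $B_i\subset B_i'$ be the preimage of $B_{12}$. The rings $B_i$ and $B_{12}$ are open and bounded, so they are rings of definition. Elements $h/b_i^m$ with $h\in B_i'$ are dense in $B_i'\langle 1/b_i\rangle$, and such an element lies in the open subring $B_{12}$ only if $h\in B_i$. Therefore $B_i\langle1/b_i\rangle=B_{12}$.

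\step{Step 2. The formal model is affine}
Glue $\Spec B_1/\varpi_1^n$ and $\Spec B_2/\varpi_2^n$ along their common open subscheme $\Spec B_{12}/\varpi_1^n$ to get a scheme $\cX_n$. By (3), the $a_i$ glue to a function $\bar a$ on $(\cX_1)_{\mathrm{red}}$. By (1) and (2), the two charts are the loci where $\bar a$ and $1-\bar a$ are invertible. So $\bar a\colon(\cX_1)_{\mathrm{red}}\to\mathbf A^1_\Z$ is an affine morphism, and $(\cX_1)_{\mathrm{red}}$ is affine. A thickening of an affine scheme is affine \cite[Tag 06AD]{Stacks}, so all $\cX_n$ are affine. Hence
\[
B\coloneqq B_1\times_{B_{12}}B_2=\lim_n\cO(\cX_n)
\]
surjects onto each $\cO(\cX_n)$. Lift $\bar a$ to $a\in B$.

The ideal of $\cX_1$ in $\cX_2$ is a line bundle on $\cX_1$ with local generators $\varpi_i$. By (3) they glue to a generator on $(\cX_1)_{\mathrm{red}}$. Lift it to a global section of the line bundle, and then to $\varpi\in B$. In $B_i$, the element $\varpi$ is $\varpi_i$ times a unit. As $\varpi$ is a non-zero-divisor in $B_1$, $B_2$ and $B_{12}$, we get $\cO(\cX_n)=B/\varpi^n$. Consequently $A\coloneqq\cO(X)=B[1/\varpi]$ is a complete Tate ring with ring of definition $B$, and
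\[
B\langle1/a\rangle=B_1,\qquad B\langle1/(1-a)\rangle=B_2.
\]

\step{Step 3. The morphism to $\Spa(A,A^+)$ is a homeomorphism}
The subring $A^+\coloneqq\cO^+(X)$ is open, integrally closed and consists of power-bounded elements. Put $Y=\Spa(A,A^+)$. We claim that $A^+[1/a]$ is dense in $A_1^+$. Since $A[1/a]$ is dense in $A_1$, it suffices to consider $h/a^m\in A_1^+$ with $h\in A$. Then $|h|\le1$ on $U_1\supset U_2[a]$. By (R2), $a^lh\in A_2^+$ for some $l$, so $a^lh\in A^+$, as needed.

Thus $X\to Y$ identifies $U_1$ with $Y[a]$. In the same way it identifies $U_2$ with $Y[1-a]$. These two sets cover $Y$, and their preimages are $U_1$ and $U_2$. So $X\to Y$ is a homeomorphism.

\step{Step 4. The structure presheaves agree}
Let $\Omega\subset Y$ be rational, and let $B_\Omega\subset\cO_Y^+(\Omega)$ be a ring of definition of $\cO_Y(\Omega)$ containing the image of $B$. Apply the Zariski sheaf property for the cover by $a$ and $1-a$ to $B_\Omega/\varpi^n$ and pass to the limit. This gives
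\[
B_\Omega=B_\Omega\langle1/a\rangle\times_{B_\Omega\langle1/a(1-a)\rangle}B_\Omega\langle1/(1-a)\rangle .
\]
After inverting $\varpi$, we obtain a topological isomorphism
\[
\cO_Y(\Omega)=\cO_X(\Omega\cap U_1)\times_{\cO_X(\Omega\cap U_{12})}\cO_X(\Omega\cap U_2)=\cO_X(\Omega).
\]
So $(A,A^+)$ is sheafy and $X\simeq Y$.

In the perfectoid case we can take $B_i'=A_i^+$, and then $B_i=A_i^+$ and $B=A^+$. The element $\varpi^p$ divides $p$ in $B$. The Frobenius map $B/\varpi\to B/\varpi^p$ is bijective, because it is so after inverting $a$ or $1-a$. Hence $A$ is perfectoid by \cite[\S 3.2]{BMS}.
\end{proof}

\subsection{General Case}

\begin{thm}\label{thm:points}
A finite subset $F$ of an analytic adic space $X$ lies in an open affinoid if and only if it is valuatively separated and has a quasi-separated open neighborhood. If $X$ is perfectoid, the affinoid can be chosen affinoid perfectoid.
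\end{thm}
\begin{proof}
An affinoid is quasi-separated, and its points $y$ are determined by $(y^\circ,\cH(y)^+)$. This proves necessity. For sufficiency we may assume that $X$ is spectral. We use induction on $\#F$, the case of one point being clear. In the perfectoid case, all affinoids below are chosen affinoid perfectoid.

\step{Step 0. Preparation}
Suppose that the points of $F$ have more than one rank-$1$ generalization. Then $F=F_1\sqcup F_2$ with $F_i\neq\emptyset$ and $\Gen(F_1)\cap\Gen(F_2)=\emptyset$. By compactness the $F_i$ have disjoint open neighborhoods. We apply the induction hypothesis inside these and take the disjoint union.

So we assume that $x^\circ=\xi$ for all $x\in F$, and put $K=\cH(\xi)$ and $\Theta=\Gen(F)$. By induction there are open affinoids $U_1,U_2$ that together cover $F$. We may assume that neither contains $F$.

\step{Step 1. We construct an element $a\in K$}
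Let $\Lambda=\bigcap_{x\in F}\cH(x)^+$. For $y\in\Theta$, the ring $\cH(y)^+$ is the localization of $\Lambda$ at a prime $\p_y$. For $x\in F\setminus U_i$, the set $\Gen(x)\setminus U_i$ is closed in the spectral chain $\Gen(x)$, so it has a generic point $y$. Let $I_i$ be the intersection of the finitely many primes $\p_y$ obtained in this way. Then $I_i\subset\p_{y'}$ for all $y'\in\Theta\setminus U_i$.

We claim that $I_1+I_2=\Lambda$. Otherwise $I_1+I_2\subset\p_x$ for some $x\in F$. Then $\p_y\subset\p_x$ for some $y\in\Theta\setminus U_1$, so $\cH(y)^+\supset\cH(x)^+$. As $F$ is valuatively separated, $y$ is a generalization of $x$. Hence $x\notin U_1$. Likewise $x\notin U_2$, which is a contradiction.

Choose $a\in I_1$ with $1-a\in I_2$, and put
\[
\Theta_1=\{y\in\Theta: |a(y)|=1\},\qquad \Theta_2=\{y\in\Theta:|1-a(y)|=1\},\qquad \Theta_{12}=\Theta_1\cap\Theta_2 .
\]
Then $\Theta=\Theta_1\cup\Theta_2$ and $\Theta_i\subset U_i$. Both $\Theta_i$ are non-empty, so they contain $\xi$. The set $\Theta_1$ consists of the generalizations of the finitely many points with valuation rings $\cH(x)^+[1/a]$, $x\in F$. The same holds for $\Theta_2$ and $\Theta_{12}$, with $1-a$ and $a(1-a)$ in place of $a$. So Lemma~\ref{lem:rational} applies to all three sets.

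\step{Step 2. We shrink the charts}
Choose a pseudo-uniformizer $\varpi_0\in K$, with $\|p/\varpi_0^p\|<1$ in the perfectoid case. Fractions of functions on $U_i$ are dense in $K$, and a function that is non-zero at $\xi$ is non-zero on $\Theta_i$. So, after replacing $U_i$ by a rational neighborhood of $\Theta_i$, there are $a_i,\varpi_i\in\cO(U_i)$ with
\[
\|a_i(\xi)-a\|<1,\qquad \|\varpi_i(\xi)/\varpi_0-1\|<1 .
\]
The following conditions are open and hold on $\Theta_i$, so we may assume that they hold on $U_i$: $|a_i|\le1$; $0<\|\varpi_i\|<1$; $|a_1|=1$ if $i=1$; $|1-a_2|=1$ if $i=2$; and $|\varpi_i^p|\geq|p|$ in the perfectoid case.

Put $b_1=1-a_1$ and $b_2=a_2$. The locus in $U_1\cap U_2$ where
\[
|b_1|=|b_2|=1,\qquad\|a_1-a_2\|<1,\qquad\|\varpi_1/\varpi_2-1\|<1
\]
is an open neighborhood of $\Theta_{12}$. The sets $U_1'\cap U_2'$, for rational neighborhoods $U'_i$ of $\Theta_i$, are quasi-compact and have intersection $\Theta_{12}$. By compactness we may therefore assume that this locus is all of $U_1\cap U_2$.

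\step{Step 3. We match the overlaps}
Choose $\Theta_{12}\subset\Omega\subset\Omega'\subset U_1\cap U_2$ with $\Omega'$ rational in $U_1$ and $\Omega$ rational in $U_2$. Then $\Omega$ is rational in $\Omega'$, hence also in $U_1$ \cite[Lemma 1.5]{H1}. Since $\Theta_i\cap U_i[b_i]=\Theta_{12}$, Lemma~\ref{lem:extend} gives rational subsets $\Theta_i\subset U_i'\subset U_i$ with $U_i'[b_i]=\Omega$. We have
\[
\Omega\subset U_1'\cap U_2'\subset U_1'[b_1]=\Omega .
\]
By Proposition~\ref{prop:glue}, $U_1'\cup U_2'$ is affinoid, and it contains $F$.
\end{proof}

\begin{rmk}\label{rmk:separated}
Let $X\to S$ be a quasi-separated morphism satisfying the uniqueness part of the valuative criterion. For $S$-spaces this is equivalent to separatedness \cite[Proposition 1.3.7]{H2}. Let $F\subset X$ be a finite set lying over an open affinoid of $S$. Two points of $\Gen(F)$ with the same rank-$1$ generalization and valuation ring give two maps $\Spa(K,K^+)\to X$ that agree on the generic point. Their composites to $S$ agree, since maps to an affinoid are determined by ring homomorphisms. So the points are equal, and $F$ lies in an open affinoid.
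\end{rmk}

\begin{cor}\label{cor:stable}
Let a finite group $G$ act on a quasi-separated analytic adic space $X$. The following are equivalent: condition $(*)$ holds; every orbit lies in an open affinoid; $X$ is covered by $G$-stable open affinoids. If $X$ is perfectoid, these affinoids can be chosen affinoid perfectoid.
\end{cor}
\begin{proof}
If the orbit of $x$ lies in an affinoid, it is valuatively separated, and this gives $(*)$ at $x$. Conversely, assume $(*)$. Let $y,y'\in\Gen(Gx)$ have the same rank-$1$ generalization and the same valuation ring $V$. For some $g$, the points $y$ and $gy'$ generalize a common point. Then $g$ fixes $y^\circ$, and the rings $gV$ and $V$ are comparable. As $g$ has finite order, $gV=V$. So $gy'=y$, while $gy'=y'$ by $(*)$. Thus Theorem~\ref{thm:points} applies to $Gx$.

Now let $Gx$ lie in an affinoid $U$. By Lemma~\ref{lem:rational} there is a rational subset $\Omega\subset U$ with $Gx\subset\Omega\subset\bigcap_g gU$. Each $g\Omega$ is rational in $gU\supset\Omega$, so $\Omega\cap g\Omega$ is rational in $\Omega$. Hence $\bigcap_gg\Omega$ is a $G$-stable rational subset of $U$ containing $x$.
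\end{proof}

Together with \cite[Theorem 1.1]{Han} and \cite[Theorem 2.1.2]{CGJ}, as stated in the introduction, this proves Corollary~\ref{intro:big}.

\section{Quotients by Finite Locally Free Groupoids}\label{sec:finite}

\subsection{The Candidate Space $U/R$}
Let $s,t\colon R\rightrightarrows U$ be a groupoid in $S$-spaces, and put $j=(t,s)$. We call it {\it flat} or {\it finite locally free} if $s$, equivalently $t$, is so. An action of a finite group is the case $R=G\times U$. The {\it restriction} along $U'\to U$ is $R|_{U'}=U'\times_{U,t}R\times_{s,U}U'$. The {\it orbits} $t(s^{-1}(u))$ partition $|U|$, and an open subset is {\it invariant} if it is a union of orbits.

Let $\cV$ be the category of topologically locally $v$-ringed spaces \cite[Definition B.1.1]{Zav}. Its objects are spaces with a sheaf of topological rings with local stalks, and with a valuation on each residue field.

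\begin{defn}
The {\it geometric quotient} $\pi\colon U\to U/R$ is the set of orbits with the quotient topology and the sheaf of topological rings
\[
\cO_{U/R}(V)=\{h\in\cO_U(\pi^{-1}V): s^*h=t^*h\}.
\]
The valuation at $\pi(u)$ is the restriction of the valuation at $u$.
\end{defn}

The non-vanishing locus of an invariant function is invariant, and so is the inverse of the function there. Hence the stalks are local and $\pi$ is a morphism in $\cV$. By construction it is the coequalizer of $s$ and $t$ in $\cV$. For a finite group this is the quotient considered in \cite{Zav}.

Below, {\it coverings} and {\it sheaves} refer to the topology generated by open covers and finite locally free surjections (see \S\ref{app:coverings}).

\begin{defn}\label{def:good}
The groupoid is {\it good} if the following hold for $X=U/R$:
\begin{itemize}
\item[(Q1)] $X$ is an $S$-space;
\item[(Q2)] $U(\bc)/R(\bc)\to X(\bc)$ is bijective for all geometric points $\bc\to S$;
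\item[(Q3)] for every flat morphism $Z\to X$ with $Z$ locally strongly noetherian, the map $U_Z/R_Z\to Z$ is an isomorphism;
\item[(Q4)] if $j$ is a monomorphism, then $\pi$ is a covering and $R\simeq U\times_XU$.
\end{itemize}
\end{defn}

The quotient of an invariant open is open in $U/R$. So $R$ is good if $U$ is covered by invariant opens on which it is good. In particular, goodness can be checked locally on $S$.

\subsection{Affinoid Case}

\begin{prop}\label{prop:affinoid}
Let $S$ and $U=\Spa(A,A^+)$ be affinoid, and let $R=\Spa(B,B^+)\rightrightarrows U$ be finite locally free. Then $R$ is good, $U/R=\Spa(A^R,A^{+,R})$ is given by the rings of invariants, and $\pi$ is finite.
\end{prop}
\begin{proof}
The rank of $s$ is invariant, so we may assume that it is constant. By (F3), $\Spec B\rightrightarrows\Spec A$ is a finite locally free groupoid in schemes. We use the following from \cite[Exp.~V, Th\'eor\`eme 4.1]{SGA3} and its proof. For $a\in A$, the characteristic polynomial of $t^*a$ with respect to $s$ has invariant coefficients and annihilates $a$. The map $\Spec B\to\Spec(A\otimes_{A^R}A)$ is surjective. If it is a monomorphism, then it is an isomorphism and $A$ is finite locally free over $A^R$.

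The subring $A^R\subset A$ is closed and contains a pseudo-uniformizer of $\cO(S)$, so $(A^R,A^{+,R})$ is a complete Tate--Huber pair. For $a\in A^+$, the characteristic polynomial above has coefficients in $A^+$ by Lemma~\ref{lem:charpoly}. So $A^+$ is integral over $A^{+,R}$. By (F2), $(A,A^+)$ is finite over $(A^R,A^{+,R})$. By (F1), $X\coloneqq\Spa(A^R,A^{+,R})$ is an $S$-space.

As $U$ and $R$ are finite over $X$, the lifts of a geometric point of $X$ to $U$ or $R$ are the $A^R$-algebra homomorphisms from $A$ or $B$ to $C$. Hence $U(\bc)/R(\bc)=X(\bc)$.

Let $Z\to X$ be flat. The map $U_Z\to Z$ is finite, hence closed, and it is surjective with the orbits as fibers. So $U_Z/R_Z\to Z$ is a homeomorphism. Let $\Spa(A',A'^+)\subset Z$ be an open affinoid. Then $A'$ is flat over $A^R$ by (F4), so $A'$ is the equalizer of $A\otimes_{A^R}A'\rightrightarrows B\otimes_{A^R}A'$. By (F3) and the open mapping theorem, $U_Z/R_Z\to Z$ is an isomorphism. The case $Z=X$ gives $U/R=X$. This proves (Q1)--(Q3).

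If $j$ is a monomorphism, then so is the finite map $\Spec B\to\Spec (A\otimes_{A^R}A)$, by (F3). This gives (Q4).
\end{proof}

\begin{cor}\label{cor:sheaf}
For every object $T$ of $\cV$, the functor $\mathrm{Hom}_{\cV}(-,T)$ is a sheaf.
\end{cor}
\begin{proof}
Only a finite locally free surjection $Y'\to Y$ of affinoids needs attention. Apply Proposition~\ref{prop:affinoid} to $Y'\times_YY'\rightrightarrows Y'$ over the base $Y$. The invariant pair is $(\cO(Y),\cO^+(Y))$, by faithfully flat descent and surjectivity. So $Y$ is the coequalizer in $\cV$.
\end{proof}

In particular, the conclusion of (Q4) says that $X$ represents the quotient sheaf of $U$ by $R$.

\begin{cor}\label{cor:morita}
Let $R\rightrightarrows U$ be any groupoid in $S$-spaces, and let $U'\to U$ be a morphism of $S$-spaces such that $s\colon U'\times_{U,t}R\to U$ is a covering. If $R|_{U'}$ is good, then so is $R$.
\end{cor}
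\begin{proof}
The assumption says that every section of $U$ is locally equivalent to a section of $U'$. So the two groupoids have the same quotient sheaf. By Corollary~\ref{cor:sheaf} they have the same coequalizer in $\cV$. The assumption is stable under base change to $Z$. This gives (Q1), (Q3) and (Q4). Property (Q2) follows because coverings are surjective on geometric points.
\end{proof}

\subsection{General Case}

\begin{thm}\label{thm:finite}
Let $R\rightrightarrows U$ be a finite locally free groupoid in $S$-spaces. The following are equivalent:
\begin{enumerate}
\item $U/R$ is an $S$-space and $\pi$ is finite;
\item every orbit lies in an open affinoid;
\item every orbit is valuatively separated and has a quasi-separated open neighborhood.
\end{enumerate}
In this case $R$ is good. The conditions hold if $U$ is separated over $S$.
\end{thm}
\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by Theorem~\ref{thm:points}. An orbit lies over a single point of $S$, so Remark~\ref{rmk:separated} gives the last claim.

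Assume (2). By Lemma~\ref{lem:rational}, an orbit $F$ lies in an affinoid $V$ that maps into an open affinoid of $S$. Since $s$ is closed, $V'=U\setminus s(t^{-1}(U\setminus V))$ is an open neighborhood of $F$. Choose $F\subset\Omega\subset V'$ with $\Omega$ rational in $V$. The affinoid $s^{-1}(\Omega)$ is mapped into $V$ by $t$, so $s^{-1}(\Omega)\cap t^{-1}(\Omega)$ is rational in $s^{-1}(\Omega)$. By Lemma~\ref{lem:charpoly}, the set of points whose orbit lies in $\Omega$ is an open affinoid. It is invariant and contains $F$. Now apply Proposition~\ref{prop:affinoid}.
\end{proof}

Theorem~\ref{intro:group} follows from this and Corollary~\ref{cor:stable}, applied over the open affinoids of $S$.

\begin{rmk}
Finiteness of $\pi$ cannot be omitted from (1). Glue two unit discs along $\{|T|=1\}$ and let $\Z/2\Z$ exchange them. The quotient is a disc, but $(*)$ fails at the rank-$2$ points where $|T|$ is infinitesimally smaller than $1$.
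\end{rmk}

\section{Quotients by Flat Groupoids}\label{sec:flat}

In this section $S$ is affinoid and $\varpi\in\cO(S)$ is a pseudo-uniformizer, unless stated otherwise.

\subsection{Slices on a Geometric Fiber}
Let $Z\to Y$ be a morphism of affinoid $S$-spaces, and let $\bar y\colon\bc=\Spa(C,C^+)\to Y$ be a geometric point with fiber $\Spa(D,D^+)$. A $C$-point $z\colon D\to C$ is {\it integral} if $z(D^+)\subset C^+$. Thus the integral points are the lifts of $\bar y$ to $Z$.

{\it Coordinates} for $Z\to Y$ are functions $T_1,\dots,T_N\in\cO^+(Z)$, $N\geq 1$, that define a finite morphism to the relative unit polydisc $\mathbf B^N_Y$. Coordinates always exist. A $C$-point $z$ is integral if and only if all $T_k(z)$ lie in $C^+$.

\begin{defn}
A sequence $f=(f_1,\dots,f_d)$ in $\cO(Z)$ is {\it transversal at $\bar y$} if the set $\Sigma$ of its integral zeros is non-empty, and for each $z\in\Sigma$ the sequence $f$ is regular in the local ring $D_z$ with artinian quotient.
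\end{defn}

The points of $\Sigma$ are then isolated in $\Spec D/(f)$, so $\Sigma$ is finite. The condition at $z$ depends only on the completion of $D_z$.

\begin{lemma}\label{lem:slice}
If $\bar y$ lifts to $Z$, then there is a sequence in $\Z[T_1,\dots,T_N]$ that is transversal at $\bar y$.
\end{lemma}
\begin{proof}
We use that a homomorphism $\varphi$ of $C$-affinoid algebras is finite if and only if $\wt\varphi$ is finite, and that $\varphi^\circ$ is then integral \cite[6.3.5/1]{BGR}. We also use going-down for integral extensions of domains over a normal base. Let $\kappa$ be the residue field of the valuation ring $\wt C^+=C^+/C^{\circ\circ}$.

\step{Step 0. Preparation}
Let $d$ be the largest dimension of an irreducible component of $\Spec D$ containing an integral point. Let $\Spec D_0$ be such a component, with its reduced structure, and let $z_0$ be an integral point on it. Let $\Spec D_1$ be the reduced union of all components of dimension at most $d$. Let $\Delta\subset\Spec D_1$ be the union of the components of dimension less than $d$ and the locus where $D$ is not Cohen--Macaulay. It is closed, of dimension less than $d$.

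Take a Noether normalization $C\langle\x\rangle\to D_0$, where $\x=(\x_1,\dots,\x_d)$. Going-down for $C^\circ\langle\x\rangle\to D_0^\circ$ shows that $\wt D_0$ has pure dimension $d$. Choose a minimal prime $\mathfrak a\subset\wt D_0$ contained in the kernel of $\wt z_0$. Let $\Gamma\subset\wt D_0/\mathfrak a$ be the $\wt C^+$-subalgebra generated by the $T_k$. Its generic fiber has dimension $d$. Its special fiber $\Gamma\otimes\kappa$ is non-zero, because $\wt z_0$ maps $\Gamma$ to $\wt C^+$. For a finite type domain over a valuation ring, a non-empty special fiber has the dimension of the generic fiber \cite[Tag 00QK]{Stacks}. So $\dim\Gamma\otimes\kappa=d$.

\step{Step 1. We choose $f$}
The substitutions $T_i\mapsto T_i-T_N^{e^i}$ in the usual proof of Noether normalization work for all $e\gg0$. So they can be applied over two fields at once. Repeating them gives $g_1,\dots,g_d\in\Z[T]$ such that $\x\mapsto g$ makes $\wt D_1$ finite over $\wt C[\x]$ and $\Gamma\otimes\kappa$ finite over $\kappa[\x]$. Then $D_1$ is finite over $C\langle\x\rangle$, and the image of $\Delta$ lies in the zero locus of some $b\in C\langle\x\rangle$ of Gauss norm $1$.

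Choose non-constant monic polynomials $Q_1,\dots,Q_d$ over $\Z$ such that $\wt b(a_1,\dots,a_d)\ne0$ whenever $Q_i(a_i)=0$ in $\wt C$ for all $i$. This can be done one variable at a time: only finitely many $a_1$ make $\wt b(a_1,\x_2,\dots,\x_d)$ vanish identically, and we take $Q_1$ with no root among them. Put $f_i=Q_i(g_i)$.

Then $f$ has the same finiteness properties as $g$, and it has no zero on $\Delta$. An integral zero $z$ of $f$ lies on no component of dimension greater than $d$. So $D_z$ is Cohen--Macaulay of dimension $d$, and $f$ is a system of parameters in it. Hence $f$ is regular in $D_z$.

\step{Step 2. We find an integral zero}
From now on let $\x\mapsto f$. By dimension, the finite map $\kappa[\x]\to\Gamma\otimes\kappa$ is injective, and so is $\wt C^+[\x]\to\Gamma$. So there is a prime $\q\subset\Gamma$ over the origin of the special fiber, and $\wt C^+[\x]\to\Gamma$ is quasi-finite at $\q$. Zariski's main theorem and going-down give a prime $\q'\subset\q$ over the ideal $(\x)$.

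The domain $\Gamma/\q'$ lies between $\wt C^+$ and $\wt C$, and it has a prime over the maximal ideal of $\wt C^+$. So it equals $\wt C^+$. Extending this point along the finite map $\Gamma\otimes\wt C\to\wt D_0/\mathfrak a$, we get $\wt z\colon\wt D_0\to\wt C$ with $f(\wt z)=0$ and $T_k(\wt z)\in\wt C^+$.

Finally, going-down for $C^\circ\langle\x\rangle\to D_0^\circ$ gives a prime $\mathfrak P$ over $(\x)$ contained in the maximal ideal defined by $\wt z$. The domain $D_0^\circ/\mathfrak P$ is integral over $C^\circ$, so it equals $C^\circ$. This is a $C$-point $z$ with $f(z)=0$ and reduction $\wt z$. It is integral.
\end{proof}

\subsection{Finite Flat Slices}
We keep the notation above. Let $\bar y$ be at $y$, and put $K=\cH(y)$ and $K^+=\cH(y)^+$.

\begin{lemma}\label{lem:finiteflat}
Suppose that $Z\to Y$ is flat and $f$ is transversal at $\bar y$. Let $h_1,\dots,h_N\in\cO(Z)$ be such that a $C$-point $z$ of $D/(f)$ is integral if and only if $\|h_k(z)\|<1$ for all $k$. Then for $m\gg0$ the affinoid
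\[
W=\{f=0,\ |h_k^m|\le|\varpi|\text{ for all }k\}
\]
is finite locally free and surjective over a neighborhood of $y$.
\end{lemma}
\begin{proof}
Take $m$ with $\|h_k(z)^m\|<\|\varpi\|$ for all $k$ and all $z\in\Sigma$. Replace $Z$ by the rational subset $\{|h_k^m|\le|\varpi|\}$. Then $f$ is still transversal and all $C$-points of $D/(f)$ are integral. Write $Y=\Spa(A,A^+)$, $B=\cO(Z)$ and $E=B/(f)=\cO(W)$.

\step{Step 1. Finiteness}
Choose a surjection $A\langle\x_1,\dots,\x_r\rangle\to E$, $\x_i\mapsto b_i$, with $\cO^+(W)$ integral over $A^+\langle\x\rangle$. The algebra $E\wotimes_AK$ is finite over $K$. The characteristic polynomial of $b_i$ on it has its roots in $C^+$, so it lies in $K^+[\x_i]$. After shrinking $Y$, it is congruent modulo $\varpi K^+$ to a monic $\chi_i\in A^+[\x_i]$. Then $|\chi_i(b_i)|\le|\varpi|$ at all points of $W$ over $\Gen(y)$. By compactness, we may shrink $Y$ so that this holds on $W$.

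Let $A_0\subset A^+$ be a ring of definition containing $\varpi$ and the coefficients of the $\chi_i$. The image $E_0$ of $A_0\langle\x\rangle$ is a ring of definition of $E$. The $\chi_i(b_i)$ are nilpotent in $E_0/\varpi$, so $E_0/\varpi$ is finite over $A_0/\varpi$. By completeness $E_0$ is finite over $A_0$. Thus $E$ is finite over $A$. The image of $A^+\langle\x\rangle$ lies in $A^+E_0$, so $\cO^+(W)$ is integral over $A^+$.

\step{Step 2. Flatness}
Let $\p\subset A$ be the support of $y$, with residue field $\kappa(\p)$, and put $B'=B\otimes_A\kappa(\p)$. Each $B/(f)^n$ is finite over $A$, so
\[
B'/(f)^n\otimes_{\kappa(\p)}C=D/(f)^n .
\]
The sequence $f$ is quasi-regular in $D$, that is, the associated graded ring of $(f)$ is a polynomial ring over $D/(f)$. By the displayed formula it is quasi-regular in $B'$. So it is regular in the local rings of $B'$ at primes containing $f$ \cite[Theorem 16.3]{Mat}.

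Since $B$ is flat over $A$, the local rings of $E$ at primes over $\p$ are flat over $A$ \cite[Corollary to Theorem 22.5]{Mat}. Thus $E_\p$ is free over $A_\p$, and it is non-zero because $\Sigma\ne\emptyset$. So $E$ is free of positive rank on a Zariski neighborhood of $\p$.
\end{proof}

The functions $h_k$ will exist only on a finite \'etale cover, which is provided by the next lemma.

\begin{lemma}\label{lem:Q}
Let $E$ be a $K$-affinoid algebra and $T_1,\dots,T_N\in E^\circ$. There are an integer $e\ge1$ and a monic separable polynomial $\wt Q$ over $\wt K$ with the following property. For every complete algebraically closed extension $C'/K$, the roots of $\wt Q$ in $\wt C'$ are exactly the reductions of the $T_k(z)^e$, where $1\le k\le N$ and $z$ is an isolated point of $\Spec(E\wotimes_KC')$.
\end{lemma}
\begin{proof}
Write $E=E'\times E''$, where $E'$ is finite over $K$ and $\Spec E''$ has no isolated points. Each irreducible component of $\Spec E''$ is finite and torsion-free over a Tate algebra in at least one variable. This persists after the flat base change to $C'$ \cite[Lemma 1.1.5]{Con}. So the isolated points in question are the $C'$-points of $E'$.

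Let $\chi$ be the product of the characteristic polynomials of the $T_k$ on $E'$. It has coefficients in $K^\circ$. For a large power $e$ of the characteristic exponent of $\wt K$, the $e$-th powers of the roots of $\wt\chi$ form a Galois-stable subset of $\wt K^{\mathrm{sep}}$. Let $\wt Q$ have these as its simple roots.
\end{proof}

Suppose that $f$ is transversal at $\bar y$, and apply Lemma~\ref{lem:Q} to $E=\cO(Z)/(f)\wotimes_{\cO(Y)}K$ and coordinates $T_k$. Let $n=\deg\wt Q$. Lift $\wt Q$ to a monic polynomial $Q$ with invertible discriminant over a rational neighborhood $V$ of $y$. Let $q\colon P\to V$ be the $\Sn$-torsor of orderings $\alpha_1,\dots,\alpha_n\in\cO(P)$ of its roots. Lift $\bar y$ to $\bar p\in P(\bc)$, and put
\[
I=\{i:\alpha_i(\bar p)\in C^+\}.
\]
For a $C$-point $z$ of $D/(f)$ we then have
\begin{equation}\label{eq:detect}
z\text{ is integral}\iff\Big\|\prod_{i\in I}\big(T_k(z)^e-\alpha_i(\bar p)\big)\Big\|<1\ \text{ for all }k .
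\end{equation}
Indeed, all factors have norm at most $1$. If $z$ is integral, then it is isolated, so $T_k(z)^e\in C^+$ is congruent modulo $C^{\circ\circ}$ to some $\alpha_i(\bar p)$, necessarily with $i\in I$. Conversely, such a congruence with $i\in I$ forces $T_k(z)\in C^+$.

\begin{prop}\label{prop:flatcover}
A flat morphism $Z\to Y$ of $S$-spaces is open, and is a covering of its image.
\end{prop}
\begin{proof}
We may assume that $Z$ and $Y$ are affinoid. It suffices to show that $Z\to Y$ is a covering over some neighborhood of each $y$ in its image. Choose $\bar y$ at $y$ that lifts to $Z$, choose $f$ by Lemma~\ref{lem:slice}, and form $P$ and $\bar p$ as above.

The map $Z\times_YP\to P$ is flat by Lemma~\ref{lem:flatbc}. By \eqref{eq:detect}, Lemma~\ref{lem:finiteflat} applies to it with $h_k=\prod_{i\in I}(T_k^e-\alpha_i)$. So it is a covering over an open $P_1\subset P$ containing the image of $\bar p$. By symmetry it is a covering over $\bigcup_\sigma\sigma P_1=q^{-1}(q(P_1))$. This set is finite locally free and surjective over the open neighborhood $q(P_1)$ of $y$.
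\end{proof}

\subsection{General Case}

\begin{lemma}\label{lem:separated}
Let $R\rightrightarrows U$ be a good flat groupoid with $j$ finite. Then $\pi$ is open and $X=U/R$ is separated over $S$.
\end{lemma}
\begin{proof}
For $V\subset U$ open, $\pi^{-1}\pi(V)=t(s^{-1}V)$ is open by Proposition~\ref{prop:flatcover}. So the sets $\pi(V)$, with $V$ affinoid, form a basis of quasi-compact opens of $X$. The intersection $\pi(V_1)\cap\pi(V_2)$ is the image of the quasi-compact set $j^{-1}(V_1\times_SV_2)$. Hence $X$ is quasi-separated.

We check the valuative criterion. Take two $\bc$-points of $X$ over $S$ that agree on $\Spa(C,C^\circ)$, and lift them to $U$ by (Q2). Again by (Q2), the lifts are joined by an arrow over $\Spa(C,C^\circ)$. Since $j$ is finite, the arrow extends to $\bc$. So the two points are equal.
\end{proof}

\begin{thm}\label{thm:KM}
Let $S$ be a locally strongly noetherian analytic adic space, and let $R\rightrightarrows U$ be a flat groupoid in $S$-spaces with $j$ finite. Then $R$ is good, and all assertions of Theorem~\ref{intro:KM} hold.
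\end{thm}
\begin{proof}
\step{Step 0. Preparation}
We may assume that $S$ is affinoid. Let $V\subset U$ be open. By Proposition~\ref{prop:flatcover}, its saturation $s(t^{-1}V)$ is open, and $t^{-1}(V)$ is a covering of it. By Corollary~\ref{cor:morita}, to prove that $R$ is good it therefore suffices to show that every orbit meets an open $V$ with $R|_V$ good. So we may replace $U$ by an open affinoid meeting the given orbit. Then $R$ is affinoid, as $j$ is finite.

Coordinates $T_k$ for $U\to S$ give coordinates $t^*T_k$ for $s\colon R\to U$. We always take fibers of $R$ along $s$, and we view functions on $U$ as functions on these fibers through $t$. Composition with an arrow identifies the fibers over its source and target, compatibly with $t$.

\step{Step 1. We choose a slice}
Let $\bar u\in U(\bc)$ be a geometric point at a point $u$ of the orbit. It lifts to $R$ through the identity arrow. By Lemma~\ref{lem:slice}, there is a sequence $f$ in $\cO(U)$ that is transversal at $\bar u$. Its set of integral zeros is the finite set
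\[
\Sigma=\{z\in R(\bc): s(z)=\bar u,\ f(t(z))=0\}.
\]
Replacing $\bar u$ by $t(z)$ for some $z\in\Sigma$, we may assume that $\Sigma$ contains the identity arrow.

Put $\Theta=\Gen(u)$. Replace $U$ by a rational neighborhood of $u$ that omits every point outside $\Theta$ at which some $t(z)$, $z\in\Sigma$, lies. Then $f$ is still transversal, and now $t(z)\colon\bc\to U$ has image in $\Theta$ for all $z\in\Sigma$. We fix this $U$, and fix new coordinates $T_k$ for it. For every rational neighborhood $V$ of $u$, the sequence $f$ is transversal at $\bar u$ for $R|_V\to V$, with the same set $\Sigma$.

\step{Step 2. The polynomial $\wt Q$ is invariant}
Form $e$, $\wt Q$, $q\colon P\to V$, $\bar p$ and $I$ as before \eqref{eq:detect}, for the morphism $s\colon R\to U$ and the point $\bar u$. Let $r\in R$ have source and target in $\Theta$, and let $C'\supset\cH(r)$ be complete and algebraically closed. Then $s$ and $t$ give two embeddings of $K=\cH(u)$ into $C'$. The two corresponding fibers of $R$ are isomorphic, compatibly with $f$ and the $T_k$. By the description of the roots in Lemma~\ref{lem:Q}, the polynomials $s^*\wt Q$ and $t^*\wt Q$ over $\wt C'$ are equal.

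\step{Step 3. We lift the groupoid to $P$}
Let $R'=R|_P$. For $\sigma\in\Sn$, consider the continuous function
\[
\delta_\sigma=\max_i\|t^*\alpha_{\sigma(i)}-s^*\alpha_i\|
\]
on $R'$. Let $R'_\Theta$ be the set of arrows with source and target in $q^{-1}(\Theta)$. It is quasi-compact, being the intersection of the affinoids $R|_{q^{-1}(V')}$ over all rational neighborhoods $V'\subset V$ of $u$. By Step 2, $\min_\sigma\delta_\sigma<1$ on $R'_\Theta$. So there is $\rho<1$ with $\min_\sigma\delta_\sigma<\rho$ on $R'_\Theta$. Also $\|\alpha_i-\alpha_l\|=1$ on $q^{-1}(\Theta)$ for $i\ne l$. By compactness we may shrink $V$ so that
\[
\min_\sigma\delta_\sigma<\rho\ \text{ on }R',\qquad \|\alpha_i-\alpha_l\|>\rho\ \text{ on }P\quad(i\neq l).
\]
Then $R'$ is the disjoint union of the open sets $\{\delta_\sigma<\rho\}$.

Put $R''=\{\delta_1<\rho\}$. It is open and closed in $R'$, and it is a subgroupoid by the ultrametric inequality. The group $\Sn$ acts on $R''\rightrightarrows P$ by automorphisms. The map $R'\to R|_V\times_{s,V}P$ is an $\Sn$-torsor for the action on the target alone, and this action permutes the sets $\{\delta_\sigma<\rho\}$ simply transitively. Therefore
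\begin{equation}\label{eq:lift}
R''\simeq R|_V\times_{s,V}P .
\end{equation}
By Lemma~\ref{lem:flatbc}, $R''$ is a flat groupoid. The map $R''\to P\times_SP$ is finite. Moreover, every arrow of $R'$ is an arrow of $R''$ followed by an element of $\Sn$.

\step{Step 4. The groupoid $R''$ is good near $\bar p$}
Put $h_k=\prod_{i\in I}(T_k^e-\alpha_i)\in\cO(P)$. By \eqref{eq:lift}, the fiber of $R''$ at $\bar p$ is the fiber of $R|_V$ at $\bar u$. At a $C$-point $z$ of this fiber, $\|t^*\alpha_i(z)-\alpha_i(\bar p)\|<1$. So by \eqref{eq:detect}, a zero $z$ of $f$ in this fiber belongs to $\Sigma$ if and only if $\|t^*h_k(z)\|<1$ for all $k$. By Step 1, $\Sigma$ is also the set of integral zeros of $f$ for $R''\to P$.

Thus Lemma~\ref{lem:finiteflat} applies. For $m\gg0$, put $W=\{f=0,\ |h_k^m|\le|\varpi|\}\subset P$. Taking preimages in $R''$, the morphism
\[
\phi\colon t^{-1}(W)\xrightarrow{\ s\ }P
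\]
is finite locally free and surjective over a neighborhood of $\bar p$. Let $P_1\subset P$ be the largest open set over which this holds.

The pullbacks of $\phi$ along $s,t\colon R''\to P$ are isomorphic. The map $t\colon s^{-1}(P_1)\to P$ is a covering of its open image, by Proposition~\ref{prop:flatcover}. So Lemma~\ref{lem:coverings}(2) shows that this image lies in $P_1$. In other words, $P_1$ is $R''$-invariant.

Put $W_1=W\cap P_1$. The source map of $R''|_{W_1}$ is the base change of $\phi$ along $W_1\to P_1$, so this groupoid is finite locally free. As $W_1$ is separated over $S$, it is good by Theorem~\ref{thm:finite}. Since $t^{-1}(W_1)\to P_1$ is a covering, Corollary~\ref{cor:morita} shows that $R''|_{P_1}$ is good.

\step{Step 5. We descend to $V$}
Replace $V$ by the open neighborhood $q(P_1)$ of $u$, and $P$ by $\bigcup_\sigma\sigma P_1$. Then $R''$ is good. By Lemma~\ref{lem:separated}, $X'=P/R''$ is a separated $S$-space, and $\Sn$ acts on it. By Theorem~\ref{thm:finite} this action is good, and $X'$ is finite over $X''=X'/\Sn$.

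We claim that $R'$ is good. A morphism from $P$ is $R'$-invariant if and only if it is invariant under $R''$ and $\Sn$. So $P/R'=X''$, and (Q1) and (Q2) hold. If $Z\to X''$ is flat, then $Z'=Z\times_{X''}X'\to X'$ is flat by Lemma~\ref{lem:flatbc}. Hence $P_Z/R'_Z=(P_Z/R''_Z)/\Sn=Z'/\Sn=Z$, which is (Q3).

For (Q4), suppose that $R'\to P\times_SP$ is a monomorphism. If $\sigma$ fixes the image in $X'$ of a geometric point $\bar p'$ of $P$, then some arrow of $R''$ joins $\bar p'$ to $\sigma\bar p'$. It must be the arrow of $R'$ lying over an identity arrow of $V$, and that arrow is in $R''$ only for $\sigma=1$. So $\Sn$ acts freely on $X'$. Applying (Q4) to $R''$ and to this action, we see that $X''$ represents the quotient sheaf of $P$ by $R'$.

Since $q$ is a covering, Corollary~\ref{cor:morita} shows that $R|_V$ is good. By Step 0, the original groupoid is good.

\step{Step 6. The remaining assertions}
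We return to the original $U$ and put $X=U/R$. By Lemma~\ref{lem:separated}, $X$ is separated and $\pi$ is open. So $U\times_XU$ is closed in $U\times_SU$, and $R\to U\times_XU$ is finite. It is surjective by (Q2). This proves (1)--(4) of Theorem~\ref{intro:KM}.

Let $j$ be a closed immersion. By (Q4), $R=U\times_XU$ and $\pi$ is a covering. Let $x\in X$. By Lemma~\ref{lem:coverings}(1), there is a composite $Y\to X$ of open immersions and finite locally free maps that lifts to $U$ and has $x$ in its image. The lift factors through its graph as $Y\to Y\times_XU\to U$, so it is a composite of open immersions and finite maps. Hence $U\times_XY=R\times_UY\to Y$ is flat by Lemma~\ref{lem:flatbc}, and so $U\times_XY\to X$ is flat. The map $U\times_XY\to U$ is flat and its image contains $\pi^{-1}(x)$. Therefore $\pi$ is flat at the points over $x$.

If $s$ is \'etale, then $\Omega^1_{U/X}$ vanishes, being the pullback of $\Omega^1_{R/U}$ along the identity section. A flat unramified morphism of $S$-spaces is \'etale \cite[Proposition 1.7.5]{H2}.
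\end{proof}

\begin{rmk}\label{rmk:converse}
For a flat groupoid in $S$-spaces, the following are equivalent:
\begin{enumerate}
\item $U/R$ is an $S$-space and $R\to U\times_{U/R}U$ is finite;
\item $U$ is covered by invariant opens on which $j$ is finite.
\end{enumerate}
Theorem~\ref{thm:KM} gives (1) from (2). For the converse, take the preimages of open affinoids of $U/R$ that lie over open affinoids of $S$.
\end{rmk}

\section{The Finite Type Assumption}\label{sec:example}

\subsection{A Strongly Noetherian Counterexample}
The example of Fu and Sun \cite{FS} is an affinoid in infinitely many variables. We move the variables into the ground field, as in Nagarajan's example of a non-noetherian ring of invariants \cite{Nag}, and use a telescoping series like the one in \cite{FS}.

Let $p$ be odd and $k=\overline{\mathbf F}_p$. Let $L$ be the field of rational functions over $k$ in variables $x_m$ and $a_{c,i}$, where $m,i\ge0$ and $c\in k$. Put $L_0=L^p$. For $c\in k$ and $i\ge1$, choose pairwise distinct elements $b_{c,i}$ among the $x_m^2$, and put $b_{c,0}=0$. Define a $k(T)$-linear derivation $\partial$ of $L(T)$ by
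\[
\partial x_m=x_{m+1},\qquad \partial a_{c,i}=b_{c,i}-(T-c)\,b_{c,i+1}.
\]

\begin{lemma}\label{lem:kernel}
The kernel of $\partial$ is $L_0(T)$.
\end{lemma}
\begin{proof}
Put $E_0=L_0(T)$ and $E_1=E_0(x_0,x_1,\dots)$. Clearly $\partial$ is $E_0$-linear. Each $h\in E_1$ is uniquely a polynomial over $E_0$ of degree less than $p$ in every $x_m$. If $x_m$ is the last variable occurring in $h$, then the last variable in $\partial h$ is $x_{m+1}$, and it occurs with degree exactly one. So the kernel of $\partial$ on $E_1$ is $E_0$, and the $x_m^2$ are $E_0$-linearly independent modulo $\partial E_1$. The $\partial a_{c,i}$ are linearly independent combinations of the $x_m^2$, so they too are independent modulo $\partial E_1$.

Write an element of the kernel as a polynomial over $E_1$ of degree less than $p$ in every $a_{c,i}$, of total degree $n$. Its coefficients in degree $n$ are killed by $\partial$, so they lie in $E_0$. If $n\geq1$, then the coefficient of a suitable monomial of degree $n-1$ in its derivative exhibits a non-trivial $E_0$-linear combination of the $\partial a_{c,i}$ in $\partial E_1$. This is impossible, so $n=0$.
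\end{proof}

Put $K=L((\varpi))$ and $K_0=L_0((\varpi))$. Since $\partial$ preserves $L[T]$, it acts coefficientwise on $K\langle T\rangle=L[T]((\varpi))$. Let $A=K\langle T\rangle[\epsilon]/(\epsilon^2)$, and let a generator of $G=\Z/p\Z$ act by
\[
h+h'\epsilon\longmapsto h+(h'+\partial h)\epsilon .
\]
This action is continuous and $K_0$-linear.

\begin{thm}\label{thm:example}
The affinoid $X=\Spa(A,A^\circ)$ is strongly noetherian, and $X/G$ is not an adic space.
\end{thm}
\begin{proof}
The ring $A$ is a $K$-affinoid algebra, so it is strongly noetherian. The group acts trivially on $|X|$, which is the unit disc. A local section $h+h'\epsilon$ is invariant if and only if $\partial h=0$.

Suppose that the Gauss point has an affinoid neighborhood $N$ in $X/G$. Then $N$ contains $\{|g|=1\}$ for some non-zero $g\in L[T]$. Choose $c\in k$ with $g(c)\ne0$, and let $x\in N$ be the point $T=c$. The functions on $\{|g|=1\}$ modulo $\epsilon$ form the ring $L[T,1/g]((\varpi))$. By Lemma~\ref{lem:kernel}, the invariant ones have coefficients in $L_0(T)$, so their values at $x$ lie in $K_0$. Fractions of functions on the affinoid $N$ are dense in the residue field of $X/G$ at $x$. So this residue field is contained in $K_0$.

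On the other hand, $h=\sum_{i\ge0}a_{c,i}(T-c)^i$ converges for $|T-c|\le|\varpi|$, and the series for $\partial h$ telescopes to zero. So $h$ is a function on $X/G$ near $x$. Its value $a_{c,0}$ is not in $K_0$, a contradiction.
\end{proof}

\appendix

\section{Finite and Flat Morphisms of Adic Spaces}\label{app}

All spaces in this appendix are locally strongly noetherian. It does not depend on the rest of the paper.

\subsection{Recollections}
A morphism of pairs $(A,A^+)\to(B,B^+)$ is {\it finite} if $B$ is finite over $A$ and $B^+$ is integral over $A^+$. A morphism of spaces is {\it flat} if it is flat on local rings, and {\it finite locally free} if it is finite and the direct image of the structure sheaf is locally free. Finite morphisms are closed \cite[Lemma 1.4.5]{H2}. We use the following results of \cite{Zav}.
\begin{itemize}
\item[(F1)] Let $(A,A^+)\to(B,B^+)$ be a finite injective morphism of complete pairs over a strongly noetherian Tate--Huber pair. If $(B,B^+)$ is topologically of finite type over the base, then so is $(A,A^+)$ (Lemma 4.2.4).
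\item[(F2)] Let $(A,A^+)\to(B,B^+)$ be a morphism of complete pairs over a Tate--Huber pair. If $(B,B^+)$ is topologically of finite type over the base and $B^+$ is integral over $A^+$, then the morphism is finite (Lemmas B.2.4 and B.2.9).
\item[(F3)] A topologically finite type morphism of affinoids comes from such a morphism of pairs. A space finite over an affinoid comes from a finite morphism of pairs, and its base change to another affinoid is computed by the uncompleted tensor product (Theorems B.2.17 and B.2.18, Lemma B.3.6).
\item[(F4)] For $x\in X=\Spa(A,A^+)$ with support $\p$, the map $A_\p\to\cO_{X,x}$ is faithfully flat. A flat morphism of affinoids induces a flat ring homomorphism (Lemmas B.4.2 and B.4.3).
\end{itemize}

\begin{lemma}\label{lem:charpoly}
Let $Y'\to Y$ be a finite locally free morphism of affinoids.
\begin{enumerate}
\item A function $b\in\cO(Y')$ satisfies $|b|\le1$ on the fiber over $y$ if and only if the coefficients $c_i$ of its characteristic polynomial satisfy $|c_i(y)|\le1$.
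\item If $\Omega\subset Y'$ is rational, then the set of points of $Y$ whose fiber lies in $\Omega$ is an open affinoid.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the rank is a constant $n$. At a geometric point at $y$, the roots of the characteristic polynomial are the values of $b$ at the lifts of that point to $Y'$. Every point of the fiber occurs among these lifts. The roots all lie in $C^+$ if and only if the coefficients do. This proves (1).

For (2), write $\Omega=\{|g_i|\le|g_0|\}$ with $|\varpi^k|\le|g_0|$ on $\Omega$. The set in question lies in the rational subset $\{|\varpi^{kn}|\le|\mathrm{Nm}(g_0)|\}$, over which $g_0$ is a unit. There we apply (1) to the functions $g_i/g_0$.
\end{proof}

\begin{lemma}\label{lem:flatbc}
If $Z\to Y$ is flat and $Y'\to Y$ is finite, then $Z'=Z\times_YY'\to Y'$ is flat.
\end{lemma}
\begin{proof}
We may assume that all spaces are affinoid. Put $A=\cO(Y)$ and $A'=\cO(Y')$. The points $y'$ over a rank-$1$ point $y\in Y$ have rank $1$, so they have disjoint neighborhoods. As $Y'\to Y$ is closed, (F3) gives
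\[
\cO_{Y,y}\otimes_AA'=\prod_{y'}\cO_{Y',y'}.
\]
The same holds for $Z'\to Z$. So $Z'\to Y'$ is flat at all rank-$1$ points.

Every maximal ideal of the ring of an affinoid is the support of a point \cite[Lemma 1.4]{H1}, hence of a rank-$1$ point. By the first part of (F4), the ring map for any open affinoid of $Z'$ over an open affinoid of $Y'$ is therefore flat. Passing to colimits gives flatness on all local rings.
\end{proof}

\subsection{Coverings}\label{app:coverings}
We give the category of locally strongly noetherian adic spaces over $S$ the Grothendieck topology generated by open covers and finite locally free surjections. These families are stable under base change. So the covering families are those refined by iterated compositions of them, and the sheaf condition can be checked on the generating families. A morphism is a {\it covering} if it generates a covering sieve.

\begin{lemma}\label{lem:coverings}
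Let $Y'\to Y$ be a covering.
\begin{enumerate}
\item Every geometric point of $Y$ lifts to some $Y''$, where $Y''\to Y$ factors through $Y'$ and is a finite composite of open immersions and finite locally free maps.
\item Let $Z\to Y$ be a base change of a topologically finite type morphism of affinoids. If $Z\times_YY'\to Y'$ is finite locally free and surjective, then so is $Z\to Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat the generating families. Then (1) is clear, and so is (2) for open covers.

For (2), let $Y'=\Spa(A',A'^+)\to Y=\Spa(A,A^+)$ be a finite locally free surjection, and let $Z=\Spa(B,B^+)$. By (F3) and faithfully flat descent, $B$ is a finite projective $A$-module of everywhere positive rank. By Lemma~\ref{lem:charpoly}, the characteristic polynomial of an element of $B^+$ has coefficients in $A\cap A'^+=A^+$. So $B^+$ is integral over $A^+$.
\end{proof}

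\end{document}
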